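\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[Sobolev embeddings by energy comparison]{Torsion functions and compact Sobolev embeddings by energy comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Brasco and Ruffini: on any open set and for $1\le q<p$, the continuity of $W^{1,p}_0\hookrightarrow L^q$, its compactness, and the summability of a power of the $p$-torsion function are equivalent. We obtain the same two-sided estimate, with the same constants. The proof compares the energy of the torsion function $w$ with that of $(w^p+t\,|u|^p)^{1/p}$. It needs no regularity theory, interpolation inequality or cut-off function. A second comparison settles the case $q=p$, with an explicit constant.
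\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Foreword}
Fix an exponent $1<p<+\infty$ and a nonempty open set $\Omega\subset\R^N$. Completing $C^\infty_0(\Omega)$ in the norm $\|\nabla u\|_{L^p(\Omega)}$ produces the homogeneous Sobolev space, denoted here by $W^{1,p}_0(\Omega)$. For $1\le q\le p$, the way this space embeds in $L^q(\Omega)$ can be read off the {\it $p$-torsion function} $w_\Omega$. This function, defined in Section \ref{sec:prel}, formally solves
\[
-\mathrm{div}(|\nabla w_\Omega|^{p-2}\,\nabla w_\Omega)=1\quad\mbox{in }\Omega,\qquad w_\Omega=0\quad\mbox{on }\partial\Omega .
\]
Bucur and Buttazzo \cite{BB} found criteria of this kind for spaces normed by $\|u\|_{L^p}+\|\nabla u\|_{L^p}$. The homogeneous case is due to Brasco and Ruffini \cite{BR}. Franzina \cite{Fr} extended their result to fractional spaces, and Hara \cite{Ha1} proved the corresponding estimates for measures on bounded domains. The purpose of this note is to simplify the proof of the results of \cite{BR}.

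\subsection{Main results}
For $1\le q\le p$, we set
\[
\lambda_{p,q}(\Omega)=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|^p_{L^p(\Omega)}}{\|u\|^p_{L^q(\Omega)}},
\qquad\qquad \gamma=\frac{p-1}{p-q}\,q,
\]
where $\gamma=\infty$ if $q=p$. The main theorem of \cite{BR} reads as follows.

\begin{theorem}\label{thm:main}
For $1\le q<p<+\infty$ and every nonempty open set $\Omega\subset\R^N$,
\[
\lambda_{p,q}(\Omega)>0\quad\Longleftrightarrow\quad w_\Omega\in L^\gamma(\Omega)\quad\Longleftrightarrow\quad W^{1,p}_0(\Omega)\hookrightarrow L^q(\Omega)\mbox{ is compact}.
\]
When these conditions hold,
\begin{equation}\label{eq:main}
1\le\lambda_{p,q}(\Omega)\left(\int_\Omega w_\Omega^\gamma\,dx\right)^\frac{p-q}{q}\le\frac1q\left(\frac{p-1}{p-q}\right)^{p-1}.
\end{equation}
\end{theorem}

We also prove the companion statement for $q=p$.

\begin{theorem}\label{thm:end}
For $1<p<+\infty$ and every nonempty open set $\Omega\subset\R^N$, we have $\lambda_{p,p}(\Omega)>0$ if and only if $w_\Omega\in L^\infty(\Omega)$. In that case
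\begin{equation}\label{eq:end}
1\le\lambda_{p,p}(\Omega)\,\|w_\Omega\|_{L^\infty(\Omega)}^{p-1}\le(81\,N)^p.
\end{equation}
Furthermore,
\begin{equation}\label{eq:decay}
W^{1,p}_0(\Omega)\hookrightarrow L^p(\Omega)\mbox{ is compact}\quad\Longleftrightarrow\quad\lim_{R\to\infty}\|w_\Omega\|_{L^\infty(\Omega\setminus B_R)}=0.
\end{equation}
\end{theorem}

\begin{remark}
The equivalence of continuity and compactness for $q<p$ is also in Maz'ya's book \cite[Theorem 15.6.2]{Ma}, where it is treated with capacities. The upper bound in \eqref{eq:end}, with an unspecified constant, is due to van den Berg and Bucur \cite[Theorem 9]{vBB}. In \cite{BR} that bound is quoted, and the implication ``$\Longrightarrow$'' in \eqref{eq:decay} is referred to the argument of \cite{BB}. Here both follow from one lemma. Our constant is far from optimal: for $p=2$ it can be replaced by $4+3\,N\log 2$, see \cite{vBC}.
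\end{remark}

\subsection{A comment on the proofs}
The proof of Theorem \ref{thm:main} in \cite{BR} rests on four preparatory results. The first three are the Gagliardo--Nirenberg inequalities, an $L^\infty$ estimate for the torsion function, and a lemma on its powers. The fourth is the {\it torsional Hardy inequality}
\begin{equation}\label{eq:hardy}
\int_\Omega\frac{|u|^p}{w_\Omega^{p-1}}\,dx\le\int_\Omega|\nabla u|^p\,dx,\qquad u\in C^\infty_0(\Omega),
\end{equation}
which is derived from the equation by means of a regularized test function. The same scheme is used in \cite{Fr}, while \cite{Ha1} combines Picone's inequality with nonlinear potential theory.

We keep three things from \cite{BR}: inequality \eqref{eq:hardy}, its pairing with H\"older's inequality, and the choice of the power that gives the upper bound. The first three preparatory results become unnecessary, and the fourth gets a direct proof, for the following reasons.
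\begin{itemize}
\item Inequality \eqref{eq:hardy} is the first-order form of the statement that the torsion function $w$ of a bounded set has no more energy than $(w^p+t\,|u|^p)^{1/p}$. The only computation needed is the triangle inequality in $\R^2$.
\item H\"older's inequality can be applied on an arbitrary set $E$. The resulting estimate \eqref{eq:key} gives the lower bound when $E=\Omega$, and compactness when $E=\Omega\setminus B_R$. Since $u$ is never cut off, no bound on $\|u\|_{L^p}$ is required.
\item The computation for the upper bound works equally well for $\min\{w,k\}$. Hence we need not know that $w$ is bounded.
\end{itemize}
The inequality behind the first point is the known {\it hidden convexity} of the Dirichlet integral \cite{BK,DS}, which Brasco and Franzina \cite{BF} showed to be equivalent to Picone's inequality. A tail estimate without cut-offs, related to the second point, appears for $q=p$ in \cite[Section 5]{Ha2}.

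The same competitor also shows in a few lines that continuity implies compactness, with no torsion function and no capacity. See Remark \ref{rem:direct}.

\subsection{Plan of the paper}
Section \ref{sec:prel} contains the definitions and the textbook facts we use. In Section \ref{sec:hardy} we prove \eqref{eq:hardy}. Theorem \ref{thm:main} is proved in Subsection \ref{sec:main}. Subsection \ref{sec:end} serves only for Theorem \ref{thm:end}.

\section{Preliminaries}\label{sec:prel}

Functions are extended by zero to $\R^N$, and $\|\cdot\|_s$ is the norm of $L^s(\R^N)$. We write $B_R(x_0)$ for an open ball, and $B_R=B_R(0)$.

If $U$ is open and bounded, then $W^{1,p}_0(U)$ is the usual Sobolev space. We use the following standard properties, see \cite[Chapter 1]{HKM}. The space is stable under composition with Lipschitz, piecewise $C^1$ functions vanishing at $0$, and the chain rule holds. It contains every $v\in W^{1,p}(U)$ that has compact support in $U$, or that satisfies $0\le v\le g$ for some $g\in W^{1,p}_0(U)$. Moreover, by density,
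\begin{equation}\label{eq:poincare}
\lambda_{p,q}(\Omega)\,\|v\|_q^p\le\|\nabla v\|_p^p,\qquad\mbox{for }v\in W^{1,p}_0(U),\quad U\subset\Omega .
\end{equation}

\begin{definition}[Torsion function]
For a bounded open set $U$, let $w_U$ be the unique minimizer in $W^{1,p}_0(U)$ of
\[
J(v)=\frac1p\int|\nabla v|^p\,dx-\int v\,dx,
\]
with $w_\emptyset=0$. For a general open set $\Omega$, put
\[
w_R=w_{\Omega\cap B_R}\qquad\mbox{and}\qquad w_\Omega=\lim_{R\to\infty}w_R\in[0,+\infty].
\]
\end{definition}

We recall why the limit exists. We have $w_U\ge0$, because $J(|v|)\le J(v)$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\int\langle|\nabla w_U|^{p-2}\,\nabla w_U,\nabla\phi\rangle\,dx=\int\phi\,dx,\qquad\phi\in W^{1,p}_0(U).
\end{equation}
If $U\subset V$, test both equations with $(w_U-w_V)_+$ and subtract. The strict monotonicity of $\xi\mapsto|\xi|^{p-2}\,\xi$ gives $w_U\le w_V$. Thus $w_R$ is nondecreasing in $R$.

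\begin{remark}
When $W^{1,p}_0(\Omega)$ embeds compactly in $L^1(\Omega)$, the function $w_\Omega$ is defined in \cite{BR} as the minimizer of $J$ on $W^{1,p}_0(\Omega)$. The two definitions agree. Indeed, $J$ is then continuous, coercive and strictly convex. Each element of $C^\infty_0(\Omega)$ competes with $w_R$ for large $R$, so $\{w_R\}$ is a minimizing family. It therefore converges to the minimizer weakly, and hence in $L^1(\Omega)$.
\end{remark}

The identity on $C^\infty_0(\Omega)$ extends to a bounded map $W^{1,p}_0(\Omega)\to L^q(\Omega)$ exactly when $\lambda_{p,q}(\Omega)>0$. This map is injective, since a function determines its distributional gradient. It is compact if and only if
\[
\mathcal B=\{u\in C^\infty_0(\Omega)\,:\,\|\nabla u\|_p\le1\}
\]
is totally bounded in $L^q(\Omega)$. We use the usual criterion for this.

\begin{lemma}\label{lm:tight}
Let $1\le q\le p$ and $\lambda_{p,q}(\Omega)>0$. The embedding $W^{1,p}_0(\Omega)\hookrightarrow L^q(\Omega)$ is compact provided that
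\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\,\sup_{u\in\mathcal B}\|u\|_{L^q(\Omega\setminus B_R)}=0.
\end{equation}
\end{lemma}

\begin{proof}
As $q\le p$, the set $\mathcal B$ is bounded in $W^{1,q}(B_R)$ for each $R$. By Rellich's theorem it is totally bounded in $L^q(B_R)$. By \eqref{eq:tight}, it is then totally bounded in $L^q(\Omega)$.
\end{proof}

\section{The torsional Hardy inequality}\label{sec:hardy}

Let $f,g$ be Lipschitz functions and $h=(|f|^p+|g|^p)^{1/p}$. The triangle inequality for the $\ell^p$ norm on $\R^2$ gives
\[
|h(x)-h(y)|^p\le|f(x)-f(y)|^p+|g(x)-g(y)|^p.
\]
So $h$ is Lipschitz. Dividing by $|x-y|^p$ and letting $y\to x$ in the direction of $\nabla h(x)$, we get
\begin{equation}\label{eq:sum}
|\nabla h|^p\le|\nabla f|^p+|\nabla g|^p\qquad\mbox{a.e.}
\end{equation}

\begin{proposition}\label{prop:hardy}
Inequality \eqref{eq:hardy} holds on every open set $\Omega$. The integrand on its left is understood as $0$ where $u=0$ or $w_\Omega=+\infty$, and as $+\infty$ where $u\ne0$ and $w_\Omega=0$.
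\end{proposition}

\begin{proof}
Choose $R$ such that $u$ is supported in $U=\Omega\cap B_R$, and write $w=w_R$. For $t>0$ and $f\in C^\infty_0(U)$, the function $(|f|^p+t\,|u|^p)^{1/p}$ belongs to $W^{1,p}_0(U)$. By minimality and \eqref{eq:sum},
\[
J(w)\le\frac1p\,\|\nabla f\|_p^p+\frac tp\,\|\nabla u\|_p^p-\int_U(|f|^p+t\,|u|^p)^\frac1p\,dx.
\]
Let $f\to w$ in $W^{1,p}_0(U)$, hence in $L^1(U)$. The last integrand is $1$-Lipschitz in $f$, so we can pass to the limit. The terms $\|\nabla w\|_p^p/p$ cancel, leaving
\[
\int_U\frac{(w^p+t\,|u|^p)^\frac1p-w}{t}\,dx\le\frac1p\,\|\nabla u\|_p^p.
\]
The integrand is nonnegative and tends to $|u|^p/(p\,w^{p-1})$ as $t\searrow0$. We conclude by Fatou's Lemma and the inequality $w\le w_\Omega$.
\end{proof}

\begin{corollary}
Let $1\le q\le p$, and let $E\subset\Omega$ be a measurable set with $w_\Omega\in L^\gamma(E)$. Then
\begin{equation}\label{eq:key}
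\|u\|_{L^q(E)}^p\le\|w_\Omega\|_{L^\gamma(E)}^{p-1}\,\|\nabla u\|_p^p,\qquad u\in C^\infty_0(\Omega).
\end{equation}
\end{corollary}

\begin{proof}
Almost everywhere on $E\cap\{u\neq0\}$, the function $w_\Omega$ is finite by assumption and positive by \eqref{eq:hardy}. On this set, write $|u|$ as the product of $|u|\,w_\Omega^{-(p-1)/p}$ and $w_\Omega^{(p-1)/p}$. Apply H\"older's inequality with $\frac1q=\frac1p+\frac{p-1}{p\,\gamma}$, and then \eqref{eq:hardy}.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
A compact embedding is continuous, so two implications remain.

\smallskip\noindent
{\it Summability implies compactness and the lower bound.}
Let $w_\Omega\in L^\gamma(\Omega)$. Taking $E=\Omega$ in \eqref{eq:key} gives
\[
\lambda_{p,q}(\Omega)\,\|w_\Omega\|_\gamma^{p-1}\ge1,
\]
which is the lower bound in \eqref{eq:main}. Taking $E=\Omega\setminus B_R$ gives \eqref{eq:tight}, because $\gamma<\infty$. By Lemma \ref{lm:tight}, the embedding is compact.

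\smallskip\noindent
{\it Continuity implies summability and the upper bound.}
Let $\lambda_{p,q}(\Omega)>0$ and $\beta=(p-1)/(p-q)$. Then
\[
\gamma=\beta\,q\ge\beta\ge1\qquad\mbox{and}\qquad\gamma-1=(\beta-1)\,p.
\]
For $k>0$, put $z=\min\{w_R,k\}$. Both $z^\beta$ and $z^\gamma$ are Lipschitz functions of $w_R$, so they belong to $W^{1,p}_0(\Omega\cap B_R)$. Use \eqref{eq:EL} with $\phi=z^\gamma$, and then \eqref{eq:poincare} with $v=z^\beta$:
\[
\int z^\gamma\,dx=\gamma\int z^{\gamma-1}\,|\nabla z|^p\,dx=\frac{\gamma}{\beta^p}\int|\nabla z^\beta|^p\,dx\ge\frac{q\,\lambda_{p,q}(\Omega)}{\beta^{p-1}}\left(\int z^\gamma\,dx\right)^\frac pq.
\]
The integral of $z^\gamma$ is finite, and so
\[
\lambda_{p,q}(\Omega)\left(\int z^\gamma\,dx\right)^\frac{p-q}{q}\le\frac{\beta^{p-1}}{q}.
\]
As $k,R\to\infty$, monotone convergence gives $w_\Omega\in L^\gamma(\Omega)$ and the upper bound in \eqref{eq:main}.\qed

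\begin{remark}[Compactness without the torsion function]\label{rem:direct}
One can also pass from $\lambda_{p,q}(\Omega)>0$ to \eqref{eq:tight} directly. Since $q<p$, the supremum $S$ of $\|f\|_q^q-\|\nabla f\|_p^p$ over Lipschitz functions with compact support in $\Omega$ is finite, by \eqref{eq:poincare}. Choose $f$ within $\varepsilon>0$ of this supremum, and a ball $B_R$ containing its support. For $u\in\mathcal B$, the function $h=(|f|^p+\varepsilon\,|u|^p)^{1/p}$ is at least $|f|$ in $B_R$ and equals $\varepsilon^{1/p}\,|u|$ outside. By \eqref{eq:sum},
\[
S\ge\|h\|_q^q-\|\nabla h\|_p^p\ge(S-\varepsilon)+\varepsilon^\frac qp\int_{\Omega\setminus B_R}|u|^q\,dx-\varepsilon.
\]
The last integral is thus at most $2\,\varepsilon^{1-q/p}$, which proves \eqref{eq:tight}. This is a variant of the subadditivity argument of concentration-compactness \cite{Li}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:end}}\label{sec:end}
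We need one more energy comparison, now with the minimum of $w_U$ and a cone. The length scale is the one used in \cite{vBB}, and the differential inequality at the end is a classical device, see \cite[Chapter 2]{LU}. We use the Sobolev inequality \cite[Chapter 1]{Ma}
\begin{equation}\label{eq:sobolev}
N\,|B_1|^\frac1N\,\|v\|_{\frac N{N-1}}\le\|\nabla v\|_1,\qquad v\in W^{1,1}(\R^N),
\end{equation}
where the exponent is $\infty$ if $N=1$. We agree that $\lambda_{p,p}(\emptyset)=+\infty$.

\begin{lemma}\label{lm:cone}
Let $U$ be a bounded open set. Suppose that $w_U\le M$ for some $M>0$, and put $r=M^{(p-1)/p}$. Let $E\subset\R^N$ be measurable, and let $\Lambda>0$ satisfy $\lambda_{p,p}(U\cap B_r(x_0))\ge\Lambda$ for all $x_0\in E$. Then
\[
\Lambda\,\|w_U\|_{L^\infty(E)}^{2p}\le(81\,N)^p\,M^{p+1}.
\]
\end{lemma}

\begin{proof}
Write $w=w_U$ and $L=M^{1/p}$, so that $L\,r=M$. Fix $x_0\in E$. For $k>0$, let
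\[
v_k=(w-k-L\,|x-x_0|)_+\qquad\mbox{and}\qquad A_k=\{v_k>0\}.
\]
We have $0\le v_k\le w$, and $v_k$ vanishes outside a compact subset of $B_r(x_0)$. Hence $v_k\in W^{1,p}_0(U\cap B_r(x_0))$. The comparison $J(w)\le J(w-v_k)$ reads
\[
\int_{A_k}|\nabla w|^p\,dx\le L^p\,|A_k|+p\int v_k\,dx\le(1+p)\,L^p\,|A_k|.
\]
Since $1+p\le2^p$, it follows that
\begin{equation}\label{eq:grad}
\|\nabla v_k\|_p\le3\,L\,|A_k|^\frac1p\qquad\mbox{and}\qquad\|\nabla v_k\|_1\le3\,L\,|A_k|.
\end{equation}
Set
\[
\mu(k)=\frac{|A_k|}{|B_r|}\le1,\qquad m(k)=\frac1{|B_r|}\int v_k\,dx=\int_k^\infty\mu(s)\,ds.
\]
We estimate $m$ in two ways by H\"older's inequality and \eqref{eq:grad}, using first \eqref{eq:poincare} and then \eqref{eq:sobolev}:
\[
m\le3\,L\,\Lambda^{-\frac1p}\,\mu,\qquad\qquad m\le\frac{3\,M}{N}\,\mu^{1+\frac1N}.
\]
The geometric mean of these bounds is
\[
m\le C\,\mu^\frac1{1-\theta},\qquad\mbox{where}\quad\theta=\frac1{2N+1},\quad C=3\left(\frac{L\,M}{N}\right)^\frac12\Lambda^{-\frac1{2p}}.
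\]
As $m'=-\mu$ a.e., the function $(m/C)^\theta$ is at most $1$ and has derivative at most $-\theta/C$ a.e.\ on the interval where it is positive. It therefore vanishes at $k=C/\theta$. This means that
\[
w(x)\le(2N+1)\,C+L\,|x-x_0|\qquad\mbox{for a.e. }x.
\]
Letting $x_0$ range over a countable dense subset of $E$, we obtain $w\le3\,N\,C$ a.e.\ in $E$. Finally, $(3\,N\,C)^{2p}=(81\,N)^p\,M^{p+1}/\Lambda$.
\end{proof}

We can now prove the theorem.

\smallskip\noindent
{\it The two-sided estimate.}
If $w_\Omega$ is bounded, then \eqref{eq:key} with $E=\Omega$ gives $\lambda_{p,p}(\Omega)>0$ and the lower bound. Conversely, let $\lambda_{p,p}(\Omega)>0$. Each $w_R$ is bounded, since
\[
w_R\le w_{B_R}=\frac{p-1}{p}\,N^{-\frac1{p-1}}\left(R^\frac p{p-1}-|x|^\frac p{p-1}\right)_+.
\]
For large $R$, apply Lemma \ref{lm:cone} with $U=\Omega\cap B_R$, $M=\|w_R\|_\infty$, $E=\R^N$ and $\Lambda=\lambda_{p,p}(\Omega)$. It gives $\lambda_{p,p}(\Omega)\,\|w_R\|_\infty^{p-1}\le(81\,N)^p$, and we let $R\to\infty$.

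\smallskip\noindent
{\it Compactness implies decay.}
By the previous step, $M=\|w_\Omega\|_\infty$ is finite. For each $\Lambda>0$ there is $\rho$ with $\lambda_{p,p}(\Omega\setminus\overline{B_\rho})\ge\Lambda$. Otherwise we could find $u_n\in C^\infty_0(\Omega\setminus\overline{B_n})$ with $\|u_n\|_p=1$ and $\|\nabla u_n\|_p^p<\Lambda$. These functions tend to $0$ pointwise, so no subsequence would converge in $L^p(\Omega)$.

Apply Lemma \ref{lm:cone} with $U=\Omega\cap B_R$ and $E=\R^N\setminus B_{\rho+r}$, and let $R\to\infty$. We get
\[
\|w_\Omega\|^{2p}_{L^\infty(\Omega\setminus B_{\rho+r})}\le\frac{(81\,N)^p\,M^{p+1}}{\Lambda}.
\]
Since $\Lambda$ is arbitrary, $w_\Omega$ decays as required.

\smallskip\noindent
{\it Decay implies compactness.}
Taking $E=\Omega\setminus B_R$ in \eqref{eq:key} gives \eqref{eq:tight} with $q=p$. Fix $R$ for which the supremum in \eqref{eq:tight} is at most $1$, and a vector $e$ of length $2R$. The balls $B_R$ and $B_R+e$ are disjoint, so every $u\in\mathcal B$ satisfies
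\[
\|u\|_{L^p(B_R)}\le\|u\|_{L^p(B_R+e)}+\|u(\cdot+e)-u\|_p\le1+2R.
\]
Thus $\mathcal B$ is bounded in $L^p(\Omega)$, that is, $\lambda_{p,p}(\Omega)>0$. Lemma \ref{lm:tight} completes the proof.\qed

\end{document}
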